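\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\def\P{\mathbb{P}}
\def\Ex{\mathbb{E}}
\def\sH{\mathcal{H}}
\def\eps{\epsilon}
\def\Tmix{{\rm T}_{\rm mix}}
\def\Thit{{\rm T}_{\rm hit}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{The optimal constant between mixing and hitting times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $\Thit(\alpha)$ be the largest expected hitting time of a set of stationary measure $\geq\alpha$ for a finite reversible Markov chain in continuous time. We prove that $\Tmix(\delta)\leq(1+\ln(1/\delta))\,\Thit(\alpha)$ for all $\delta\in(0,1)$ when $\alpha$ is below a universal constant, and for every $\alpha<1/2$ when $\delta$ is close enough to $0$ or $1$. The factor $1+\ln(1/\delta)$ cannot be lowered for any $\alpha$ and $\delta$. At the endpoint $\alpha=1/2$ we find the best factor up to an additive triple logarithm. The main tool is a trade-off: either all very large sets are hit with time to spare, or half of the state space behaves like a single point.
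\end{abstract}

\section{Introduction}

Aldous \cite{A} discovered that the mixing time of a reversible Markov chain is comparable to a parameter defined through hitting times. Oliveira \cite{O} and Peres and Sousi \cite{PS} showed that it suffices to consider large sets. This paper is about the best constant in the resulting upper bound on the mixing time.

Throughout, $Q$ is the generator of an irreducible and reversible chain $\{X_t\}_{t\geq0}$ on a finite set $E$ with $|E|\geq2$. Its rates are $q(x,y)$, its transition probabilities are $p_t(x,y)$ and its stationary distribution is $\pi$. With $H_A\equiv\inf\{t\geq0:X_t\in A\}$, we set
\begin{align*}
\Tmix^Q(\delta)&\equiv\inf\{t\geq0\,:\,\max_x d_{\rm TV}(p_t(x,\cdot),\pi)\leq\delta\},\\
\Thit^Q(\alpha)&\equiv\max\{\Ex_x[H_A]\,:\,x\in E,\ \pi(A)\geq\alpha\}.
\end{align*}

\begin{theorem}[\cite{O,PS} for $\alpha<1/2$, \cite{GKOP} for $\alpha=1/2$]\label{thm:old}
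For $0<\alpha\leq1/2$ there are $C_-(\alpha),C_+(\alpha)>0$ such that every $Q$ satisfies
$$C_-(\alpha)\,\Thit^Q(\alpha)\leq\Tmix^Q(1/4)\leq C_+(\alpha)\,\Thit^Q(\alpha).$$
\end{theorem}

\noindent{\sf Results for $\alpha<1/2$.} Our main theorem concerns the inequality
\begin{equation}\label{eq:star}
\Tmix^Q(\delta)\leq\left(1+\ln\frac1\delta\right)\Thit^Q(\alpha).
\end{equation}

\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}
\item[(a)] There is a universal $\alpha_0>0$ such that \eqref{eq:star} holds for every $Q$, every $0<\alpha\leq\alpha_0$ and every $\delta\in(0,1)$.
\item[(b)] For each $0<\alpha<1/2$ there is $\delta_0(\alpha)>0$ such that \eqref{eq:star} holds for every $Q$ whenever $0<\min\{\delta,1-\delta\}\leq\delta_0(\alpha)$.
\item[(c)] For all $\alpha,\delta\in(0,1)$, inequality \eqref{eq:star} fails for some $Q$ if $1+\ln(1/\delta)$ is replaced by a smaller number.
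\end{enumerate}
\end{theorem}

In particular, the best $C_+(\alpha)$ in Theorem \ref{thm:old} is exactly $1+\ln4=2.386\ldots$ for $\alpha\leq\alpha_0$.

\medskip
\noindent{\sf Results for $\alpha=1/2$.} Since $\Thit^Q(\alpha)$ is nonincreasing in $\alpha$, the next bounds apply to all $\alpha\leq1/2$.

\begin{theorem}\label{thm:half}
Every $Q$ satisfies $\Tmix^Q(1/4)\leq3\,\Thit^Q(1/2)$. Moreover, there is a universal $K$ such that for $0<\delta\leq1/16$,
$$\Tmix^Q(\delta)\leq\left(\ln\frac1\delta+\ln\ln\ln\frac1\delta+K\right)\Thit^Q(1/2).$$
\end{theorem}

\subsection{Discussion of the results}

The constant $C_+(\alpha)$ obtained in \cite{O} blows up as $\alpha\uparrow1/2$. Griffiths, Kang, Oliveira and Patel \cite{GKOP} removed this blow-up through tight inequalities among the numbers $\Thit^Q(\alpha)$, but did not determine the constant. No such bound holds for $\alpha>1/2$, by an example of Peres reported in \cite{O}.

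The most precise earlier estimates that we know are those of Basu, Hermon and Peres \cite{BHP}, refined by Hermon \cite{H}. They bound $\Tmix^Q(\delta)$ by a quantile of a hitting time plus a multiple of the relaxation time. Combined with Lemma \ref{lem:basic} below, they give a factor $2\ln(1/\delta)+O(1)$ in \eqref{eq:star}, and about $4.9$ at $(\alpha,\delta)=(1/2,1/4)$. Thus our results halve the leading term and, in the ranges of Theorem \ref{thm:main}, give the exact factor. We borrow from \cite{BHP} the idea of choosing the target set by means of a maximal inequality.

We do not compute $\alpha_0$ or $\delta_0(\alpha)$, as both come from compactness arguments. We expect a positive answer to the following question, but have not proven it.

\begin{question}
Does \eqref{eq:star} hold for $\alpha=1/2$ and all $\delta\in(0,1)$?
\end{question}

\subsection{Steps of the proof}

Scale time so that $\Thit^Q(\alpha)\leq1$. Then \eqref{eq:star} follows if $\P_x(X_t\in B)-\pi(B)\leq e^{1-t}$ for all $x$ and $B$ at time $t=1+\ln(1/\delta)$. Section \ref{sec:med} compares the semigroup with powers of the inverse generator, whose medians satisfy a telescoping inequality. Section \ref{sec:sets} introduces the time $\kappa$ that is left to spare when hitting very large sets, and builds a set of measure $\geq1/2$ on which the relevant functions oscillate by $O(\kappa)$.

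In Section \ref{sec:main} we show that the gain from $\kappa$ outweighs this oscillation when $\pi(B)$ is small. We treat the other sets $B$ by a limit as $t\to\infty$, and this proves Theorem \ref{thm:main}(b). Section \ref{sec:small} deduces part (a), and Section \ref{sec:half} proves Theorem \ref{thm:half}. Part (c) is proven in the Appendix.

\section{Medians and hitting times}\label{sec:med}

Until the Appendix we assume $\Thit^Q(\alpha)\leq1$ for some $\alpha\leq1/2$. The letter $K$ denotes constants that depend only on $\alpha$ and may change from line to line. Write $L=-Q$ and $P_t=e^{-tL}$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\pi)$. A \emph{median} of $z:E\to\mathbb R$ is a number $m$ with $\pi(z\leq m)\geq1/2$ and $\pi(z\geq m)\geq1/2$. The smallest one is denoted by $m(z)$. For $A\neq\emptyset$ let
$$h_A(y)\equiv\Ex_y[H_A],\qquad\sH_Az(y)\equiv\Ex_y[z(X_{H_A})],\qquad\osc_Az\equiv\max_Az-\min_Az.$$
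Dynkin's formula reads
\begin{equation}\label{eq:dynkin}
z(y)=\sH_Az(y)+\Ex_y\int_0^{H_A}Lz(X_r)\,dr.
\end{equation}

The next lemma is essentially classical. See \cite[Chapter 4]{AF} for the spectral gap bound and \cite{Kl} for the tail bound.

\begin{lemma}\label{lem:basic}
Let $m$ be any median of $z$.
\begin{enumerate}
\item[(i)] $\min Lz\leq z-m\leq\max Lz$.
\item[(ii)] If $\pi(A)\geq1/2$, the restriction of the matrix $L$ to $A^c$ has eigenvalues $\geq1$. If $\pi(z)=0$, then $m^2\leq\langle z,(L-1)z\rangle$.
\item[(iii)] Suppose $\max h_A\leq1-\kappa$ with $\kappa\geq0$. Fix $x$ and put
$$\sigma(r)\equiv e^r\,\P_x(H_A>r),\qquad\theta(r)\equiv e^r\,\Ex_x[(H_A-r)_+].$$
Then $-\theta'=\sigma-\theta\geq0$, $\theta(r)\leq e^{-\kappa(r+1)}$ and $\sigma\leq e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use \eqref{eq:dynkin} with the sets $\{z\leq m\}$ and $\{z\geq m\}$, noting that $\min Lz\leq0\leq\max Lz$.

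In (ii), the inverse of the restricted matrix is nonnegative with row sums $h_A\leq1$, which gives the first claim. Apply it to $f_\pm=(z-m)_\pm$. Since $\langle f_+,Lf_-\rangle\leq0$, we get $\langle z,Lz\rangle\geq\|f_+\|^2+\|f_-\|^2=\|z\|^2+m^2$.

In (iii), the Markov property gives $\theta\leq(1-\kappa)\sigma$. Hence $-\theta'=\sigma-\theta\geq\kappa\theta$, while $\theta(0)\leq e^{-\kappa}$. Finally, $\sigma(r)\leq e\,\theta(r-1)$ for $r\geq1$ and $\sigma(r)\leq e^r$ for $r\leq1$.
\end{proof}

\noindent{\sf Notation.} Fix $B\subset E$ with $b\equiv\pi(B)\in(0,1)$ and define
$$u_s\equiv P_s1_B,\qquad w_s\equiv e^s(u_s-b)=e^{-s(L-1)}w_0.$$
Our goal is the bound $w_t\leq e$. Inverting $L$ on functions of mean zero, let
$$g_n\equiv L^{-n}w_0,\qquad m_n\equiv m(g_n),\qquad\ell(n)\equiv-\min g_n,$$
and extend $\ell$ to $[0,\infty)$ by linear interpolation. By Lemma \ref{lem:basic}(i), $\osc_Eg_n$ is nonincreasing in $n$, and
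\begin{equation}\label{eq:tele}
\ell(0)=b,\quad0\leq\ell\leq1,\quad\max g_n\leq1-\ell(n),\quad\ell(n)\leq\ell(n-1)-m_n.
\end{equation}
The last inequality holds for any median of $g_n$ in place of $m_n$.

By Lemma \ref{lem:basic}(ii), the nonzero eigenvalues of $L$ have the form $\lambda=1+\xi$ with $\xi\geq0$. We always relate $\lambda$ and $\xi$ in this way. If $z=\varphi(L)w_0$ and $m$ is any median of $z$, the same lemma gives
\begin{equation}\label{eq:mult}
\|z\|\leq\sqrt b\,\sup_{\xi\geq0}|\varphi(\lambda)|,\qquad|m|\leq\sqrt b\,\sup_{\xi\geq0}\sqrt\xi\,|\varphi(\lambda)|.
\end{equation}
We will also use that a $C^1$ function $f$ tending to $0$ at infinity satisfies
\begin{equation}\label{eq:sup}
\sup_{s\geq a}f(s)^2\leq2\int_a^\infty|ff'|\,ds\leq\int_a^\infty\left(f(s)^2+s^2f'(s)^2\right)\frac{ds}s\qquad(a>0).
\end{equation}

\begin{lemma}\label{lem:approx}
There is $F_0\geq0$ with $\|F_0\|\leq K\sqrt b$ such that for $s\geq1$, $n=\lceil s\rceil$ and $z\in\{w_s,Lw_s\}$,
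$$|L(z-g_n)|\leq\frac{F_0}{s^{1/4}},\qquad|m(z-g_n)|\leq\frac{K\sqrt b}{s^{3/2}},\qquad|m(z)|+|m_n|\leq\frac{K\sqrt b}{s^{1/2}}.$$
\end{lemma}

\begin{proof}
We have $z-g_n=\varphi_s(L)w_0$ with $\varphi_s(\lambda)=\lambda^je^{-s\xi}-\lambda^{-n}$ and $j\in\{0,1\}$. Note that
\begin{equation}\label{eq:euler}
|\lambda^je^{-s\xi}-e^{-n\xi}|\leq2\xi e^{-s\xi},\qquad0\leq\lambda^{-n}-e^{-n\xi}\leq\lambda^{-n}\min\{1,n\xi^2\},
\end{equation}
and that $\lambda^n\geq(1+n\xi/3)^3$ for $n\geq3$. Hence $\sqrt\xi\,|\varphi_s|\leq Ks^{-3/2}$ and, for fixed $n$, $\lambda(|\varphi_s|+|\partial_s\varphi_s|)\leq K/s$. Also $\sqrt\xi\,(\lambda^je^{-s\xi}+\lambda^{-n})\leq Ks^{-1/2}$. The claims about medians now follow from \eqref{eq:mult}.

Let $F_{n,j}$ be the supremum of $|L\varphi_s(L)w_0|$ over all $s\geq1$ with $\lceil s\rceil=n$. Bounding it by the value at $s=n$ plus the integral of the absolute derivative gives $\|F_{n,j}\|\leq K\sqrt b/n$. Take $F_0^2=\sum_{n,j}\sqrt n\,F_{n,j}^2$.
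\end{proof}

The next lemma bounds the total excess of $u_s$ over $b$ that a large set can see.

\begin{lemma}\label{lem:budget}
If $\pi(A)\geq1/2$, then for all $t\geq0$,
$$\int_0^t\min_Aw_s\,ds\leq b\qquad\mbox{and}\qquad\int_0^t\max_Aw_s\,ds\geq b-1.$$
\end{lemma}

\begin{proof}
By the spectral theorem and Lemma \ref{lem:basic}(ii), $\P_\pi(H_A>s)=\sum_ic_ie^{-\lambda_is}$ with $c_i\geq0$ and $\lambda_i\geq1$. So under $\P_\pi$ the law of $H_A$ consists of an atom $\pi(A)$ at $0$ and a density $e^{-s}k(s)$, where $k\geq0$ is smooth and nonincreasing. Let $f$ solve the Volterra equation $\pi(A)f+k*f=1$ on $[0,\infty)$. Then $f(0)>0$ and
$$\pi(A)f'=-k(0)f+(-k')*f.$$
The last term is nonnegative up to the first zero of $f$, so $f$ has no zero.

The equation says that the law of $H_A$, convolved with $e^{-s}f(s)\,ds$, is $e^{-s}\,ds$. Thus there is a random variable $V\geq0$, independent of the chain, such that $H_A+V$ is exponential with mean $1$. By stationarity and the strong Markov property at $H_A$,
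$$b\geq\P_\pi(H_A+V\leq t,\ X_{t-V}\in B)\geq\int_0^te^{s-t}\min_Au_s\,ds.$$
This rearranges to the first claim. For the second, replace $B$ by $B^c$.
\end{proof}

\section{Two special target sets}\label{sec:sets}

In this section and the next, $\alpha<1/2$. Define
$$\eps\equiv\frac{1-2\alpha}4,\qquad\kappa\equiv1-\Thit^Q(1-\eps)\in[0,1].$$
Our first set comes from a version of Hopf's maximal ergodic lemma.

\begin{lemma}\label{lem:good}
Let $F\geq0$ and $\gamma>0$ satisfy $\pi(F)\leq\eps\gamma$. There is a set $G_F\subset\{F\leq\gamma\}$ with $\pi(G_F)\geq1-\eps$ and the following property. Suppose $G\subset G_F$, $\pi(G)\geq1-2\eps$, $Lz\leq c+c'F$ with $c,c'\geq0$, and $\pi(z\leq m)\geq1/2$. Then
$$\sH_G[(z-m)_+]\leq(c+c'\gamma)(1-h_G).$$
\end{lemma}

\begin{proof}
Let $V_A(y)=\Ex_y\int_0^{H_A}(F(X_r)-\gamma)\,dr$, $V=\max_{A\neq\emptyset}V_A\geq0$ and $G_F=\{V=0\}$. Taking $A=E\setminus\{y\}$ shows that $F(y)\leq\gamma$ for $y\in G_F$. On $G_F$ we have $LV\leq0$. If $y\notin G_F$, a maximizing $A$ does not contain $y$, and $LV(y)\leq LV_A(y)=F(y)-\gamma$. Hence $0=\pi(LV)\leq\pi(F)-\gamma\,\pi(G_F^c)$, so $\pi(G_F^c)\leq\eps$.

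The set $C=G\cap\{z\leq m\}$ has measure at least $1/2-2\eps=\alpha$. Since $V_C\leq0$ on $G$, \eqref{eq:dynkin} gives $(z-m)_+\leq(c+c'\gamma)h_C$ on $G$. To finish, note that $\sH_Gh_C=h_C-h_G\leq1-h_G$.
\end{proof}

The second set behaves like a single point when $\kappa$ is small.

\begin{lemma}\label{lem:atom}
Let $\{z_\tau\}$ be a measurable family of functions, indexed by a probability space with measure $\nu$, such that $|Lz_\tau|\leq F$ for all $\tau$. Then there is $A$ with $\pi(A)\geq1/2$ and
$$\int|z_\tau(y)-z_\tau(y')|\,d\nu(\tau)\leq K\kappa\,\pi(F)\qquad(y,y'\in A).$$
\end{lemma}

\begin{proof}
We may assume $F\neq0$. Put $Z=\int|z_\tau-m(z_\tau)|\,d\nu(\tau)$. Since $L|f|\leq|Lf|$ for every $f$, we have $LZ\leq F$, and so $\pi(|LZ|)\leq2\pi(F)$. Let $F'=F+|LZ|$ and $\gamma=3\pi(F)/\eps$.

Choose $G_0$ and $x_0$ with $\pi(G_0)\geq1-\eps$ and $h_{G_0}(x_0)=1-\kappa$. Then $G=G_0\cap G_{F'}$ satisfies $\pi(G)\geq1-2\eps$ and $1-h_G(x_0)\leq\kappa$. Lemma \ref{lem:good}, applied to the functions $\pm z_\tau$, gives $\sH_GZ(x_0)\leq2\gamma\kappa$. Applied to $-Z$, it gives $m(Z)\leq\sH_GZ(x_0)+\gamma\kappa\leq3\gamma\kappa$. Take $A=\{Z\leq m(Z)\}$.
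\end{proof}

\begin{corollary}\label{cor:atom}
Let $0<a\leq1\leq t$ and let $N\geq0$ be an integer. There is $A$ with $\pi(A)\geq1/2$ such that, for $a\leq s\leq t$ and $1\leq j\leq N$,
$$\osc_Aw_s+\osc_ALw_s\leq K'\kappa\sqrt{bt/s},\qquad\osc_Ag_j\leq K'\kappa,$$
where $K'$ depends only on $\alpha$, $a$ and $N$.
\end{corollary}

\begin{proof}
Give unit mass to each of $w_t,Lw_t,g_1,\dots,g_N$, and mass $dr/\sqrt{rt}$ to each of $r\,\partial_rw_r$ and $r\,\partial_rLw_r$ for $r\in[a,t]$. The total mass is at most $N+6$. For $j=1,2$, \eqref{eq:sup} and the spectral theorem give
$$\Big\|\sup_{r\geq a}|r\,\partial_rL^jw_r|\Big\|^2\leq b\,\sup_{\xi\geq0}\lambda^{2j}\int_{a\xi}^\infty y\,(1+(1-y)^2)\,e^{-2y}\,dy\leq K'b.$$
So, after normalizing the masses, Lemma \ref{lem:atom} applies with $\pi(F)\leq K'\sqrt b$. Now write $w_s=w_t-\int_s^t\partial_rw_r\,dr$, do the same for $Lw_s$, and use $1/r\leq\sqrt{t/s}\,/\sqrt{rt}$ for $r\geq s$.
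\end{proof}

\section{Mixing when $\alpha<1/2$}\label{sec:main}

\noindent{\sf Basic identities.} Fix $x\in E$ and a set $G$ with $\pi(G)\geq1/2$. We drop the subscript from $H_G$, $h_G$ and $\sH_G$, and define $\sigma,\theta$ for $G$ as in Lemma \ref{lem:basic}(iii). The measures $\mu_r(f)\equiv e^r\,\Ex_x[f(X_r);H>r]$ satisfy
$$\mu_r(1)=\sigma(r),\qquad\mu_r(h)=\theta(r),\qquad\mu_r(1-h)=|\theta'(r)|.$$
Note also that $h(x)=\theta(0)$. For $0\leq R\leq t$,
\begin{equation}\label{eq:basic}
w_t(x)=\sH w_t(x)+\int_0^R\mu_r(\sH Lw_{t-r})\,dr+\mu_R(w_{t-R}-\sH w_{t-R}).
\end{equation}
Indeed, the strong Markov property gives
$$u_t(x)=\Ex_x[u_{t-H\wedge R}(X_H)]+\Ex_x[(u_{t-R}-\sH u_{t-R})(X_R);H>R],$$
and $u_{t-H\wedge R}=u_t+\int_0^R1_{\{H>r\}}Lu_{t-r}\,dr$.

Next, let $\beta$ be bounded and measurable on $[1,t]$, $J(s)=\int_s^t\beta$ and $R=t-1$. Since $\sigma=\theta+|\theta'|$, integration by parts gives
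\begin{equation}\label{eq:parts}
\int_0^R\sigma(r)\beta(t-r)\,dr=\theta(R)J(1)+\int_0^R(J+\beta)(t-r)\,|\theta'(r)|\,dr.
\end{equation}

Finally, suppose that $G=G_F$, where $F\geq F_0$, $\|F\|\leq K\sqrt b$ and $\gamma=K\sqrt b/\eps$. For $s\geq1$ and $z\in\{w_s,Lw_s\}$ we claim that
\begin{align}
|\sH z-m(z)|&\leq(1+K\sqrt b)(1-h),\label{eq:one}\\
\sH z&\leq m_{\lceil s\rceil}+\frac{K\sqrt b}{s^{3/2}}+\Big(1-\ell(s)+\frac{K\sqrt b}{s^{1/4}}\Big)(1-h).\label{eq:two}
\end{align}
Both follow from Lemmas \ref{lem:approx} and \ref{lem:good}. With $n=\lceil s\rceil$, the first uses $|Lz|\leq|g_{n-1}|+F\leq1+F$. For the second, treat $g_n$ and $z-g_n$ separately, and use $Lg_n\leq1-\ell(n-1)\leq1-\ell(s)+|m_n|$, which holds by \eqref{eq:tele}.

\begin{proposition}[Small sets]\label{prop:smallb}
There is $b_0=b_0(\alpha)>0$ such that $b\leq b_0$ implies $w_t\leq e$ for all $t\geq0$.
\end{proposition}

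\begin{proof}
We may assume $t>1$, and we take $R=t-1$. In this proof $\eta$ stands for $K\sqrt b$, with varying $K$. Let $G=G_F$ for
$$F=F_0+\sup_{s\geq0}u_s+|Lu_1|+\int_{1/2}^1|L^2u_s|\,ds.$$
Starr's inequality \cite{St} states that $\|\sup_{s\geq0}|P_sf|\|\leq2\|f\|$ for reversible chains. Together with \eqref{eq:mult}, it gives $\|F\|\leq\eta$. Let $A$ be given by Corollary \ref{cor:atom} with $a=1$ and $N=0$, and put $c=\min_Au_1\leq2b$.

\medskip
\noindent{\sf The last term of \eqref{eq:basic}.} If $b_0$ is small, then $c\leq1/2$ and $F\leq1/2$ on $G$. So on $G$ we have $u_s\leq1/2$ for all $s$ and $|\partial_su_s|\leq1/2$ for $s\in[1/2,1]$. Therefore
$$u_{1-r}\leq\max\{u_1,c\}+(1-c)r\quad\mbox{on }G\qquad(0\leq r\leq1).$$
The right side is at least $1$ when $r\geq1$. Stopping at $H\wedge1$, we obtain
$$u_1-\sH u_1\leq(1-c)h+f,\qquad\mbox{where }f\equiv\sH[(c-u_1)_+].$$
Lemma \ref{lem:good}, applied to $-u_1$, gives $f\leq\eta(1-h)$. The function $e^{-r}\mu_r(f)=\Ex_x[(c-u_1)_+(X_H);H>r]$ is nonincreasing. Hence $\mu_R(f)\leq ef(x)$ if $R\leq1$, and $\mu_R(f)\leq e\int_{R-1}^R\mu_r(f)\,dr$ otherwise. In both cases $\mu_R(f)\leq\eta(1-\theta(R))$, and so
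\begin{equation}\label{eq:last}
\mu_R(w_1-\sH w_1)\leq e(1-c)\,\theta(R)+\eta\,(1-\theta(R)).
\end{equation}

\noindent{\sf The other terms.} By \eqref{eq:one} and \eqref{eq:two}, $\sH Lw_s\leq\beta(s)+(1+\eta)(1-h)$, where
$$\beta(s)\equiv\min\{m(Lw_s),\ m_{\lceil s\rceil}+K\sqrt b\,s^{-3/2}\}.$$
Lemma \ref{lem:approx} gives $|\beta|\leq\eta$ and $|m(w_t)|\leq\eta$, and \eqref{eq:tele} gives $J(s)\leq\ell(s)-\ell(t)+\eta\leq1+\eta$. Combining \eqref{eq:basic}, \eqref{eq:parts}, \eqref{eq:one} and \eqref{eq:last}, we get
\begin{equation}\label{eq:conv}
w_t(x)\leq\theta(R)\,[m(w_t)+J(1)+e(1-c)]+(2+\eta)(1-\theta(R)).
\end{equation}

\noindent{\sf Conclusion.} Fix $o\in A$. We have $m(z)\leq\max_Az$ for every $z$, and $Lw_s=w_s-\partial_sw_s$. So Corollary \ref{cor:atom} implies
\begin{align*}
m(w_t)+J(1)&\leq w_t(o)+\int_1^tLw_s(o)\,ds+\eta\kappa t\\
&=w_1(o)+\int_1^tw_s(o)\,ds+\eta\kappa t\\
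&\leq e(c-b)+\int_1^t\min_Aw_s\,ds+\eta\kappa t.
\end{align*}
By Lemma \ref{lem:budget} and $w_s\geq-be^s$, the last integral is at most $b+b(e-1)=eb$. Thus the bracket in \eqref{eq:conv} is at most $e+\eta\kappa t$.

On the other hand, $\pi(G)\geq1-\eps$, so $\max h\leq1-\kappa$ and $\theta(R)\leq e^{-\kappa t}\leq1/(1+\kappa t)$. In other words, $\kappa t\,\theta(R)\leq1-\theta(R)$. We conclude that
$$w_t(x)\leq e\,\theta(R)+(2+\eta)(1-\theta(R)),$$
which is at most $e$ if $b_0$ is small.
\end{proof}

For the remaining sets $B$ we first reduce large times to bounded ones.

\begin{lemma}\label{lem:late}
For an integer $n\geq1$, let $\Lambda_n\equiv\sup_{n\leq s\leq2n}(\max w_s+\ell(s))$. For all $t\geq2n$,
$$\max w_t\leq1+e^{-\kappa(t-2n)}\left((\Lambda_n-1)_++\frac{\Lambda_n}n\right)+Kn^{-1/4}.$$
\end{lemma}

\begin{proof}
Take $G=G_{F_0}$ and $\Theta=e^{-\kappa(t-2n)}\geq\theta(t-2n)$. Choose $R\in[t-2n,t-n]$ with $|\theta'(R)|\leq\Theta/n$, and let $s=t-R$. We bound the three terms in \eqref{eq:basic} up to errors $Kn^{-1/4}$, using Lemma \ref{lem:approx}, $\sigma\leq e$ and $\int|\theta'|\leq1$.

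By \eqref{eq:two}, the first term is at most $(1-\ell(t))(1-\theta(0))$. By \eqref{eq:two} and $m_{\lceil r\rceil}\leq-\ell'(r)$, the second is at most
\begin{multline*}
\int_0^R\left[-\theta(r)\,\ell'(t-r)-\theta'(r)\,(1-\ell(t-r))\right]dr\\
=\theta(0)(1-\ell(t))-\theta(R)(1-\ell(s)).
\end{multline*}
By \eqref{eq:one} and the choice of $R$, the third is at most $\sigma(R)\max w_s\leq\theta(R)\max w_s+\Theta\Lambda_n/n$. The sum of these bounds is at most $1+\theta(R)(\Lambda_n-1)+\Theta\Lambda_n/n$.
\end{proof}

\begin{proposition}[Large times]\label{prop:larget}
There is $t_0=t_0(\alpha)\geq1$ such that $w_t\leq e$ for all $B$ and all $t\geq t_0$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of chains, sets and times with $t\to\infty$ and $\max w_t>e$. All limits below are along this sequence. By Proposition \ref{prop:smallb} we may assume that $\pi(B)$ converges to a limit in $(0,1]$, which we now call $b$. Since $\Lambda_n\leq e^{2n}+1$, Lemma \ref{lem:late} with a large fixed $n$ shows that $\kappa\to0$.

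\medskip
\noindent{\sf The limit.} Apply Corollary \ref{cor:atom} on the time interval $[1/N,N]$, where $N\to\infty$ slowly enough. We get sets $A$ with $\pi(A)\geq1/2$ such that $\osc_Aw_s$ and $\osc_ALw_s$ tend to $0$ locally uniformly in $s>0$, and $\osc_Ag_j\to0$ for each $j\geq1$.

The $\pi$-average of $w_s$ over $A$ is $\langle1_A/\pi(A)-1,w_s\rangle$, and $\|1_A/\pi(A)-1\|\leq1$. So this average is the Laplace transform of a signed measure on $[0,\infty)$ whose absolute value has mass at most $\|w_0\|$. Along a subsequence, it converges together with its derivative, locally uniformly in $s>0$, to
$$\omega(s)=\int_{[0,\infty)}e^{-s\xi}\,d\rho(\xi),\qquad\mbox{where }\int d|\rho|\leq v\equiv\sqrt{b(1-b)}.$$
Let $I(s)=\int_0^s\omega$. Lemma \ref{lem:budget} and dominated convergence give $b-I(s)\leq1$.

\medskip
\noindent{\sf Bounding $\ell$.} Every $z$ has a median between $\min_Az$ and $\max_Az$. So \eqref{eq:mult} gives $|\omega(s)|\leq Ks^{-1/2}$. Next, the function $\sum_{j=1}^ng_j-\int_0^nw_s\,ds$ has oscillation $o(1)$ on $A$, and it equals $\varphi(L)w_0$ for $\varphi(\lambda)=(e^{-n\xi}-\lambda^{-n})/\xi$. By \eqref{eq:mult} and \eqref{eq:euler}, its absolute value on $A$ is at most $Kn^{-1/2}+o(1)$. Summing \eqref{eq:tele} and interpolating, we obtain, locally uniformly in $s\geq1$,
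\begin{equation}\label{eq:ell}
\ell(s)\leq b-I(s)+Ks^{-1/2}+o(1).
\end{equation}

\noindent{\sf Bounding $w_s$.} Put $a=\max\{1-b,v\}$. For $0\leq r\leq1$ we have $0\leq e^{-\lambda r}-re^{-\lambda}\leq1-r$. Hence, uniformly in $r\in[0,1]$,
$$u_r-b\leq(1-r)a+r\,\omega(1)/e+o(1)\quad\mbox{on }A;$$
for $r$ near $0$ we simply use $u_r-b\leq a$. Since $\omega(1)/e\leq a$, stopping at $H_A\wedge1$ gives
$$w_1\leq\omega(1)+(ea-\omega(1))\,h_A+o(1).$$
Now use \eqref{eq:basic} and \eqref{eq:parts} with $G=A$, with $s$ in place of $t$, and with $R=s-1$ and $\beta=\omega-\omega'$. Here $J(r)=I(s)-I(r)-\omega(s)+\omega(r)$. We find that $w_s(x)+b-I(s)$ is at most $o(1)$ plus a weighted average of the numbers
$$b-I(s)+\omega(s),\qquad b-I(r)+2\omega(r)-\omega'(r)\ \ (1\leq r\leq s),\qquad b-I(1)+ea.$$
The weights are $1-\theta(0)$, $|\theta'(s-r)|\,dr$ and $\theta(s-1)$, and the error is uniform in $x$ and locally uniform in $s\geq1$.

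The numbers of the first two kinds are at most $1+2v\leq2$, because $(2+\xi)e^{-r\xi}\leq2$ for $r\geq1$. If $b\geq1/2$, the third is at most
$$b+(1+e)v\leq\frac{1+\sqrt{1+(1+e)^2}}2<2.43.$$
If $b\leq1/2$, it equals $e-\int_0^1(be^r+\omega(r))\,dr$. The integrand is nonnegative because $u_r\geq0$. It is also analytic and unbounded on $(0,\infty)$, so its integral is positive.

Together with \eqref{eq:ell}, this gives a number $\Lambda\in[2,e)$ such that $\limsup\Lambda_n\leq\Lambda+Kn^{-1/2}$ for each fixed $n$. By Lemma \ref{lem:late}, $\limsup\max w_t\leq\Lambda+Kn^{-1/4}$. This is a contradiction for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $t=1+\ln(1/\delta)$. We need $u_t-b\leq\delta$ for all $B$. If $\delta\leq e^{1-t_0}$, this is Proposition \ref{prop:larget}. If $\delta\geq1-b_0$, it follows from Proposition \ref{prop:smallb} when $b\leq b_0$, and from $u_t\leq1$ otherwise.
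\end{proof}

\section{Mixing when $\alpha$ is small}\label{sec:small}

The standard inequality $p_s(y,y)\geq\pi(y)$ implies $p_t(x,y)/\pi(y)\geq\P_x(H_{\{y\}}\leq t)$. We need an approximate version of this fact that involves only sets of measure bounded away from zero.

\begin{lemma}\label{lem:cells}
For $0<\eta<1/2$ and $t_0\geq1$ there is $\alpha_1\in(0,1/4]$ such that $\Thit^Q(\alpha_1)\leq1$ implies
$$u_t-b\leq(1-b)\,e^{1-t}+5\eta\qquad(1\leq t\leq t_0).$$
\end{lemma}

\begin{proof}
Fix $x$ and $t$. Since $u_t(x)-b=\sum_{y\notin B}(\pi(y)-p_t(x,y))$, it suffices to show that
$$C_1\equiv\{y\,:\,p_t(x,y)/\pi(y)<1-e^{1-t}-4\eta\}$$
has measure less than $a_1\equiv\eta$. Suppose not, and fix an integer $N\geq1+2/\eta^2$.

\medskip
\noindent{\sf Nested sets.} Given $C_i$ with $\pi(C_i)\geq a_i$, let $f_i=1_{C_i}/\pi(C_i)-1$. Then $|P_sf_i|\leq1/a_i$ and $\int_\eta^\infty\|\partial_sP_sf_i\|^2\,ds\leq1/(\eta a_i)$. By Markov's inequality, $\int_\eta^\infty|\partial_sP_sf_i(y)|^2\,ds\leq2/(\eta a_i^2)$ for all $y$ in a subset of $C_i$ of measure at least $a_i/2$. Functions of $s$ satisfying these two bounds form a precompact subset of $C[\eta,t_0]$. So there is $C_{i+1}\subset C_i$ with
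$$\osc_{C_{i+1}}P_sf_i\leq\eta\quad(\eta\leq s\leq t_0)\qquad\mbox{and}\qquad\pi(C_{i+1})\geq a_{i+1},$$
where $a_{i+1}\in(0,a_i]$ depends only on $a_i$, $\eta$ and $t_0$. We take $\alpha_1=a_N^2$.

\medskip
\noindent{\sf Diagonal terms.} Let $i\leq N$ and $z=L^{-1}f_i$. We have $\pi(z>1)<\alpha_1$, as otherwise \eqref{eq:dynkin} and $Lz\geq-1$ would make $z$ positive everywhere. Also $z\leq1/a_i$ by Lemma \ref{lem:basic}(i). So $\langle f_i,z\rangle$, which is the average of $z$ over $C_i$, is at most $1+\alpha_1/a_i^2\leq2$. Since $e^{-\lambda s}\leq1/(\lambda s)$, we get $\langle P_sf_i,f_i\rangle\leq2/\eta$ for $s\geq\eta$.

\medskip
\noindent{\sf Averaging.} As $P_s$ is positive semidefinite, it follows that $\sum_{i<j\leq N}\langle P_sf_i,f_j\rangle\geq-N/\eta$. For $i<j$, the number $\langle P_sf_i,f_j\rangle$ is the average of $P_sf_i$ over $C_j\subset C_{i+1}$. So $f\equiv\binom N2^{-1}\sum_{i<j\leq N}f_i$ satisfies
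$$P_sf\geq-\eta-\frac2{\eta(N-1)}\geq-2\eta\quad\mbox{on }C_N\qquad(\eta\leq s\leq t_0).$$
Now $1+f$ is a probability density with respect to $\pi$, supported on $C_1$. By the strong Markov property and Lemma \ref{lem:basic}(iii),
$$P_t(1+f)(x)\geq(1-2\eta)\,\P_x(H_{C_N}\leq t-\eta)\geq1-e^{1-t}-4\eta.$$
The left side is an average of $p_t(x,y)/\pi(y)$ over $y\in C_1$, which contradicts the definition of $C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $b_0=b_0(1/4)$, $t_0=t_0(1/4)$ and $\eta=b_0e^{1-t_0}/5$. Take $\alpha_0=\alpha_1$ from Lemma \ref{lem:cells}. If $\Thit^Q(\alpha)\leq1$ for some $\alpha\leq\alpha_0$, then $\Thit^Q(1/4)\leq\Thit^Q(\alpha_0)\leq1$. The bound $u_t-b\leq e^{1-t}$ is trivial for $t\leq1$. It follows from Proposition \ref{prop:smallb} if $b\leq b_0$, from Proposition \ref{prop:larget} if $t\geq t_0$, and from Lemma \ref{lem:cells} in all other cases.
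\end{proof}

\section{Mixing when $\alpha=1/2$}\label{sec:half}

Here we assume $\Thit^Q(1/2)\leq1$ and use only Section \ref{sec:med}.

\begin{proof}[Proof of Theorem \ref{thm:half}]
{\sf The constant $3$.} Let $s_0=3e^{-4}$ and $W=\sup_{s_0\leq s\leq3}|w_s|$. Then
$$W^2\leq\frac{w_{s_0}^2+w_3^2}2+\int_{s_0}^3|w_s|\,|\partial_sw_s|\,ds.$$
We have $\|w_s\|\leq1/2$, $\int_0^\infty s\,\|\partial_sw_s\|^2\,ds\leq\|w_0\|^2/4\leq1/16$ and $\int_{s_0}^3ds/s=4$. By Cauchy--Schwarz, $\|W\|^2\leq1/2$. So $A=\{W\leq1\}$ has measure at least $1/2$.

Let $\Psi(s)=e^{-s}$ for $s\geq s_0+1$, and let $\Psi$ be affine on $(-\infty,s_0+1]$ with $\Psi(s_0)=1$. This function is convex and decreasing, it is at least $1$ for $s\leq s_0$, and $u_s-b\leq\Psi(s)$ on $A$ for $0\leq s\leq3$. Hence $u_3(x)-b\leq\Ex_x[\Psi(3-H_A)]$. Since $\Ex_x[(H_A-r)_+]\leq e^{-r}$ for all $r\geq0$, this expectation can only increase if $H_A$ is replaced by an exponential variable of mean $1$. Therefore
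$$u_3(x)-b\leq(2-s_0)\,e^{-3}+e^{s_0-2}<\frac14.$$

\noindent{\sf Small $\delta$.} It suffices to prove $w_t\leq K\ln t$ for $t\geq2$. With $c_k(s)=e^{-s}s^k/k!$, define
$$\tilde w_s\equiv\sum_{k\geq0}c_k(s)\,g_{k+1}=L^{-1}e^{s(L^{-1}-1)}w_0,\qquad D_s\equiv w_s-\tilde w_s.$$
Then $|\tilde w_s|\leq1$ and $(\partial_s+L-1)\tilde w_s=\sum_kc_k''(s)\,g_k$. We have
$$c_k''=c_{k-2}-2c_{k-1}+c_k=c_k\,\frac{(k-s)^2-k}{s^2}\qquad(c_{-1}=c_{-2}=0).$$
Hence $|(\partial_s+L-1)D_s|\leq\min\{4,2/s\}\leq6/(1+s)$.

Put $\zeta=\xi/\lambda$. Then $D_s=\varphi_s(L)w_0$ with $\varphi_s=e^{-s\xi}-\lambda^{-1}e^{-s\zeta}$, and
$$|\varphi_s|\leq(\zeta+s\zeta^2)e^{-s\zeta},\qquad\partial_s\varphi_s=-\zeta\varphi_s-\xi\zeta e^{-s\xi}.$$
So $s|\varphi_s|+s^2|\partial_s\varphi_s|\leq\chi(s\zeta)+\chi(s\xi)$, where $\chi(y)=y(1+y)^2e^{-y}$. Since $\int_0^\infty\chi(y)^2\,dy/y<\infty$, \eqref{eq:sup} gives $\|\sup_{s\geq1}s|D_s|\|\leq K$. Thus there is $A$ with $\pi(A)\geq1/2$ on which $|D_s|\leq K/(1+s)$ for all $s\geq0$.

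Apply Dynkin's formula to $e^rD_{t-r}(X_r)$, stopped at $H_A\wedge t$. Using $|D_0|\leq2$ and $\sigma\leq e$, we get
$$|D_t(x)|\leq2e+K\,\Ex_x\left[\frac{e^{H_A}}{1+t-H_A};H_A\leq t\right]+\int_0^t\frac{6e}{1+s}\,ds.$$
The bound $\sigma\leq e$ also gives $\Ex_x[e^{H_A};j\leq H_A<j+1]\leq e^2$ for each integer $j\geq0$. So the right side is at most $K\ln t$, as required.
\end{proof}

\appendix
\section*{Appendix: optimality of the constant}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Fix $1<t'<t<1+\ln(1/\delta)$, an integer $n\geq2$ and $\eta>0$. Let $N=\lceil nt\rceil$ and $E=\{0,\dots,N\}$. The nonzero rates are
\begin{align*}
q(i,i-1)&=n,&q(i-1,i)&=n\eta&&(1\leq i\leq N),\\
q(i,0)&=1,&q(0,i)&=\eta^i&&(n<i\leq N).
\end{align*}
This chain is reversible, with $\pi(i)$ proportional to $\eta^i$. As $\eta\to0$ we have $\pi(0)\to1$, so eventually every set of measure at least $\alpha$ contains $0$. For the limiting chain with $\eta=0$, induction gives $\Ex_i[H_{\{0\}}]=\min\{i/n,1\}$. Hence $\Thit^Q(\alpha)\to1$.

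Started from $N$, the limiting chain visits every state with probability $(n/(n+1))^{N-n}$, which tends to $e^{1-t}>\delta$ as $n\to\infty$. Conditionally on this event, $H_{\{0\}}\to t$ in probability. So for a large fixed $n$ and all small $\eta$ we have $\pi(0)-p_{t'}(N,0)>\delta$, and therefore $\Tmix^Q(\delta)\geq t'$. Finally, let $t'\uparrow1+\ln(1/\delta)$.
\end{proof}

\end{document}
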